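\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\PP{\mathcal{P}}
\def\LL{\mathcal{L}}
\def\one{\mathbf{1}}
\newcommand\cro[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\bf Uniqueness, well-posedness and ill-posedness results for the Zakharov--Kuznetsov equation: the three-dimensional bounded case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} We prove that the finite energy weak solutions of the three-dimensional Zakharov--Kuznetsov equation in a box or in a slab, constructed by Saut, Temam and Wang, are unique. Regular data of any size give globally regular solutions. Moreover, the problem is globally well-posed in $H^s$ for $-1/2<s\le0$, with an analytic solution map, whereas this map cannot be $C^2$ for $s<-1/2$. The smoothing created by the boundary, used alone, leaves this problem supercritical by half a derivative, like the Navier--Stokes equations. We combine it with dispersion in a modified Bourgain space.

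\section{Introduction and main results}

This paper deals with the initial-boundary value problem
\begin{equation}\label{ZK}
\begin{cases}
u_t+\Delta u_x+cu_x+uu_x=0 &\text{in } Q=(0,\ell)_x\times\Omega_y,\\
u=0\ \text{ on }\partial Q,\qquad u_x=0\ \text{ on }\{x=\ell\},& u(0)=u_0 .
\end{cases}
\end{equation}
Here $u$ is real valued, $c\in\R$, and $\Omega$ is either a rectangle $(0,\ell_1)\times(0,\ell_2)$ or $\R^2$. Zakharov and Kuznetsov \cite{ZK} obtained this equation, in three dimensions, as a model for ion-acoustic waves in a magnetized plasma.

We first fix the notion of solution. A \emph{test function} is a function $w\in H^\infty(\R\times Q)$ with compact support in time and bounded spectrum for the Dirichlet Laplacian of $\Omega$, such that $w=0$ for $x\in\{0,\ell\}$ and $w_x=0$ for $x=0$. A \emph{solution} on $[0,T]$ is a function $u\in L^2((0,T)\times Q)$ such that
$$
\int_0^T\!\!\int_Q\Big[u(w_t+\Delta w_x+cw_x)+\frac12u^2w_x\Big]+\cro{u_0,w(0)}=0
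$$
for all test functions supported in $\{t<T\}$. It has \emph{finite energy} if it belongs to $L^\infty(0,T;L^2(Q))\cap L^2(0,T;H^1_0(Q))$.

Saut and Temam \cite{ST} for the slab, and Saut, Temam and Wang \cite{STW} for the box, constructed global finite energy solutions for all $L^2$ data. They proved uniqueness in dimension two, and the three-dimensional case was left open. Strong solutions were then obtained for short times by Wang \cite{W}, and globally under smallness conditions by Larkin \cite{La} and by Larkin and Padilha \cite{LP}. To our knowledge, both uniqueness and global regularity for large data have remained open. Indeed, the multipliers $u$ and $xu$ yield the same bounds as for Leray solutions of the Navier--Stokes equations, and these are half a derivative short. On $\R^3$, by contrast, Herr and Kinoshita \cite{HK} proved local well-posedness in $H^s$ for all $s>-1/2$. In the presence of a boundary, Bourgain spaces were recently used by Avelino and Doronin \cite{AD} to reach $L^2$ on a two-dimensional half-strip.

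Our approach comes from the KdV--Burgers equation. Kato's exponential weight \cite{K} turns the linear part of \eqref{ZK} into an operator that is both dispersive and dissipative. Bona, Sun and Zhang \cite{BSZ} used this fact to apply the spaces of Molinet and Ribaud \cite{MR} to KdV on an interval. For the periodic KdV--Burgers equation, Molinet and Vento \cite{MV} had the idea of lowering the space regularity of these spaces in a region of large modulation, and of recovering the $L^\infty_tH^s$ bound from a separate $L^2_\xi L^1_\tau$ norm.

We apply this idea on the side of the test functions. Once extended by zero they have a corner at $x=\ell$, which excludes them from the usual Bourgain space of positive regularity and modulation exponent close to $1/2$. We therefore lower the regularity in the region $|\xi|\gg|\tau|^{1/3}+|\eta|$, where the corner is seen. The bilinear estimate survives because, in this region, one of the two inputs also has a large modulation.

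Two more facts are needed. First, thanks to the dissipation, our norm on a rectangle controls the Euclidean norm of the extension by zero, up to an arbitrarily small loss. This is in the spirit of \cite{BGT}, and it allows us to use the bilinear estimate of \cite{HK} outside the above region. Second, every finite energy solution lies in our space at regularity $-1/4$. Here we adapt to the boundary an interpolation argument of Zhou \cite{Z}.

We obtain the following results.

\begin{theorem}\label{unique}
For every $u_0\in L^2(Q)$ and $T>0$, problem \eqref{ZK} has exactly one finite energy solution on $[0,T]$, and this solution belongs to $C([0,T];L^2(Q))$. If $u_0\in H^3(Q)$ satisfies the boundary conditions, then $u\in L^\infty(0,T;H^2(Q))$ and $u_t\in L^\infty(0,T;L^2(Q))$.
\end{theorem}

\begin{theorem}\label{well}
Let $-1/2<s\le0$. There exists $b<1/2$ such that, for every $u_0\in H^s(Q)$ and $T>0$, problem \eqref{ZK} has a unique solution in the space $X^{s,b}_T$ of Section \ref{sec-space}. The map $u_0\mapsto u$ is analytic from $H^s(Q)$ into $C([0,T];H^s(Q))$, and $u$ has finite energy on $[t_0,T]$ for all $t_0>0$.
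\end{theorem}

The index $-1/2$ cannot be lowered in this statement. We do not treat the endpoint.

\begin{theorem}\label{ill}
Let $s<-1/2$ and $T>0$. The solution map has no extension from $H^s(Q)$ into $C([0,T];H^s(Q))$ that is $C^2$ near the origin.
\end{theorem}

\section{Resolution space}\label{sec-space}

Implicit constants may depend on $Q$, $c$ and the exponents. We write $\cro{a}=(1+|a|^2)^{1/2}$. For $u$ defined on $\R_t\times\R_x\times\Omega$, we denote by $\widetilde u(\tau,\xi,\eta)$ its Fourier transform. When $\Omega$ is a rectangle, the transform in $y$ is the sine expansion, $\eta\in\frac\pi{\ell_1}\N^*\times\frac\pi{\ell_2}\N^*$, and $d\eta$ is the counting measure. A hat denotes the transform in space.

We write the equation as
$$
\PP u=-\partial_xg(u),\qquad \PP=\partial_t+\partial_x(\Delta-1),\qquad g(u)=(c+1)u+\tfrac12u^2 .
$$
Set $\lambda=\cro\eta^2$, let $\xi_0=\xi_0(\tau,\eta)$ be the real root of $\xi_0^3+\lambda\xi_0=\tau$, and put
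\begin{gather*}
n=\cro\eta+|\xi|,\qquad \mu=(\lambda+\tfrac34\xi_0^2)^{1/2}\sim\cro\eta+|\tau|^{1/3},\qquad \nu=\min(n,\mu),\\
\Lambda=\mu+|\xi|,\qquad \theta=\xi-\xi_0,\qquad D=|\tau-\xi^3-\lambda\xi|+n^2 .
\end{gather*}
Since $\xi^3+\lambda\xi-\tau=\theta(\xi^2+\xi\xi_0+\xi_0^2+\lambda)$, we have
\begin{equation}\label{weights}
D\sim\cro\theta\Lambda^2,\qquad \nu\sim\frac{n\mu}\Lambda,\qquad \frac\Lambda\mu\lesssim\cro\theta\lesssim\Lambda,\qquad d\tau\sim\mu^2d\xi_0 .
\end{equation}
Moreover $n\sim\nu\sim\mu\sim\Lambda$ when $|\theta|\le\Lambda/10$. We define
$$
\|u\|_{X^{s,b}}=\|\nu^sD^b\widetilde u\|_{L^2},\qquad \|u\|_{Z^s}=\|n^s\widetilde u\|_{L^2_{\xi,\eta}L^1_\tau}.
$$
The weight of \cite{MR} would be $n^sD^b$. Ours differs from it only where $|\xi|\gg\mu$, and there $D\sim n^3$. We denote by $X^{s,b}_T$ the space of restrictions to $(0,T)\times Q$, with the quotient norm.

For $|s|<1/2$ we extend the elements of $H^s(Q)$ by zero in $x$. Then $\|\varphi\|_{H^s}\sim\|n^s\widehat\varphi\|_{L^2}$, and $Z^s\hookrightarrow C_b(\R;H^s)$. When $\xi$ is changed to $\xi'$, our weights change at most by a power of $\cro{\xi-\xi'}$. Hence multiplication by a function in $C_c^\infty(\R_x)$ is bounded on $X^{s,b}$ and $Z^s$.

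\begin{lemma}\label{lem-int}
Let $|s|<1/2$ and $0\le b<1/2$. Then
\begin{equation}\label{int}
\int\nu^{2s}\cro\theta^{2b-2}d\xi\lesssim\mu^{2s},\qquad \int\nu^{2s}D^{2b-2}d\tau\lesssim n^{2s}.
\end{equation}
Moreover the kernel $K_s=\mu^{s+2b}n^{-s}\Lambda^{-1}\cro\theta^{-1}$ defines a bounded operator from $L^2_\xi$ to $L^2_{\xi_0}$, uniformly in $\eta$.
\end{lemma}

\begin{proof}
In the first integral the region $n\gtrsim\mu$ is harmless. If $n\ll\mu$ then $|\theta|\sim\mu$, and this region contributes at most $C\mu^{2s+2b-1}$. By \eqref{weights}, the second integral is at most $Cn^{2s}\int(\mu/\Lambda)^{2+2s}\cro\theta^{2b-2}d\xi_0\lesssim n^{2s}$.

For $|\theta|\le\Lambda/10$ we have $K_s\sim\mu^{2b-1}\cro\theta^{-1}$ and $|\theta|\lesssim\mu\sim n$, so Schur's test applies. Elsewhere $K_s\sim\mu^{s+2b}n^{-s}\Lambda^{-2}$. This part satisfies $\int K_s^2d\xi\lesssim\mu^{4b-3}$, which is integrable in $\xi_0$.
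\end{proof}

\begin{lemma}\label{lem-time}
Let $-1/2<s\le0$ and $1/4<b_0<b<1/2$. Then $X^{s,b_0}\hookrightarrow L^2$, and there exists $\gamma>0$ such that, for every time interval $J$,
$$
\|\one_Ju\|_{X^{s,b}}\lesssim\|u\|_{X^{s,b}},\qquad \|\one_Ju\|_{X^{s,b_0}}\lesssim|J|^\gamma\|u\|_{X^{s,b}} .
$$
\end{lemma}

\begin{proof}
The embedding follows from $\nu^sD^{b_0}\gtrsim\mu^{s+2b_0}$. Multiplication by $\one_J$ is a combination of modulated Hilbert transforms in $\tau$. By \cite{HMW}, the first estimate follows if $m=\nu^{2s}D^{2b}$ is an $A_2$ weight in $\tau$, uniformly in $(\xi,\eta)$.

We have $m\sim a\cro\theta^{2b}$, where $a=\mu^{2s}n^{4b}$ for $\mu\le n$ and $a=n^{2s}\mu^{4b}$ for $\mu\ge n$. Both $\mu^2a$ and $\mu^2/a$ increase with $\mu$. Let $E$ be an interval in the variable $\xi_0$, and let $\mu_E=\sup_E\mu$. Since $\cro\theta^{2b}$ is an $A_2$ weight in $\xi_0$,
$$
\int_Em\mu^2d\xi_0\int_Em^{-1}\mu^2d\xi_0\lesssim\mu_E^4|E|^2\lesssim\Big(\int_E\mu^2d\xi_0\Big)^2 .
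$$
This is the required condition, because $d\tau\sim\mu^2d\xi_0$.

Next, $\nu^sD^b\gtrsim\cro\tau^{(s+2b)/3}$, so Sobolev's inequality in time gives $\|\one_Ju\|_{L^2}\lesssim|J|^{(s+2b)/3}\|u\|_{X^{s,b}}$. As $\nu^sD^{b_0}\le(\nu^sD^b)^{b_0/b}$, the second estimate follows from H\"older's inequality.
\end{proof}

The next lemma removes the lateral boundary. We write $\mathbb X^{s,b}$ for the space $X^{s,b}$ associated with $\Omega=\R^2$.

\begin{lemma}\label{lem-ext}
Let $\Omega$ be a rectangle, $|s|<1/2$ and $0\le b'<b\le1/2$. Then extension by zero in $y$ is bounded from $X^{s,b}$ to $\mathbb X^{s,b'}$.
\end{lemma}

\begin{proof}
Using an intermediate exponent, it suffices to extend in one variable, say $y_1$, with $(\tau,\xi,\eta_2)\in\R^3$ fixed. Let $k\in\frac\pi{\ell_1}\N^*$ be the discrete frequency, and let $\pm\zeta$, with $\zeta\ge0$, be the continuous one. The Fourier transform of $\one_{(0,\ell_1)}\sin(ky_1)$ is bounded by a multiple of
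$$
\kappa=\frac k{\cro{\zeta-k}(\zeta+k)} .
$$
Set $R=\cro\zeta/k+k/\cro\zeta$ and $d_k=\cro\xi k/D(k)$. Since $\nu\sim\cro\eta+\min(|\xi|,|\tau|^{1/3})$, we have $\nu(\zeta)^s\lesssim R^{|s|}\nu(k)^s$. Also
$$
D(\zeta)\lesssim D(k)+\cro\xi|\zeta^2-k^2|\le D(k)(1+d_k/\kappa),\qquad D(k)\ge k^2 .
$$
We thus have to bound, from $\ell^2_k$ to $L^2_\zeta$, the kernel
$$
k^{-2(b-b')}R^{|s|}\big(\kappa+(d_k\kappa)^{1/2}\big).
$$
It is enough to show that, on a dyadic block $k\sim K$, the kernels $R^{|s|}\kappa$ and $R^{|s|}(d_k\kappa)^{1/2}$ have norm $O(\log(2+K))$.

For the first one we use Schur's test where $\zeta\sim K$. Where $\zeta\ll K$ we have $\kappa\sim1/K$, and where $\zeta\gg K$ we have $\kappa\sim K/\zeta^2$. Both of these parts have Hilbert--Schmidt norm $O(1)$.

For the second one, the same three cases give $\int R^{2|s|}\kappa\,d\zeta\lesssim\log(2+K)$, because $2|s|<1$. Its Hilbert--Schmidt norm is therefore acceptable if $\sum_{k\sim K}d_k\lesssim\log(2+K)$. When $|\xi|\le1$, this follows from $d_k\lesssim1/k$. When $|\xi|>1$, it holds because $d_k\lesssim1$ and the $O(K)$ numbers $\tau-\xi^3-\lambda(k)\xi$ are separated by gaps $\gtrsim|\xi|K$.
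\end{proof}

\section{Linear estimates}\label{sec-lin}

Throughout this section $|s|<1/2$ and $1/4<b<1/2$. Extend a test function $w$ by zero in $x$. Its transform decays like $\cro\xi^{-2}$, decays rapidly in $\tau$, and has bounded support in $\eta$. On this support $\nu^{-s}D^b\lesssim\cro\tau\cro\xi^{3b}$, so that
\begin{equation}\label{test}
w\in X^{-s,b}=(X^{s,-b})' .
\end{equation}
This is the reason for replacing $n$ by $\nu$.

We say that $\PP u=f$ \emph{weakly} on a time interval if $-\int_{\R\times Q}u\,\PP w=\cro{f,w}$ for all test functions supported in it. Solutions of \eqref{ZK}, extended by zero to $t<0$, are then the weak solutions on $(-\infty,T)$ of $\PP u=\delta_0\otimes u_0-\partial_xg(u)$.

If $h\in H^3(0,\ell)$ and $h(0)=h(\ell)=h'(\ell)=0$, then
\begin{equation}\label{mult}
2\,\mathrm{Re}\!\int_0^\ell(h'''-\lambda h')\bar h=|h'(0)|^2,\qquad
2\,\mathrm{Re}\!\int_0^\ell(h'''-\lambda h')x\bar h=\int_0^\ell3|h'|^2+\lambda|h|^2 .
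\end{equation}
The operator $A=-\partial_x^3+\lambda\partial_x$ with these boundary conditions is dissipative for each $\eta$, and so is its adjoint. It thus generates a contraction semigroup $S(t)$ on $L^2(Q)$, and \eqref{mult} gives
\begin{equation}\label{kato}
\|S(\cdot)\varphi\|_{L^2(\R_+;H^1_0(Q))}\lesssim\|\varphi\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem-lin}
\begin{enumerate}
\item If $u\in L^2((-\infty,T)\times Q)$ and $\PP u=0$ weakly on $(-\infty,T)$, then $u=0$.
\item $S(t)$ is a strongly continuous semigroup on $H^s(Q)$ for $-1/2<s\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. After a mollification in time and a truncation in $\eta$, the function $u$ is smooth and satisfies the boundary conditions. By \eqref{mult}, $\|u(t)\|_{L^2}$ is nonincreasing. It is square integrable near $-\infty$, hence zero.

2. The adjoint semigroup is bounded for the norm $\|A^*w\|_{L^2}+\|\cro\eta^3w\|_{L^2}$, which is equivalent to $\|w_{xxx}\|_{L^2}+\|\cro\eta^3w\|_{L^2}$. The corresponding space lies between $H^3_0(Q)$ and $H^3(Q)$. Interpolating with $L^2$, we find that $S(t)^*$ is bounded on $H^{-s}(Q)=H_0^{-s}(Q)$. We conclude by duality and density.
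\end{proof}

We now construct an extension of the Duhamel operator. As in \cite{BSZ,F}, we solve on the line and then correct the traces. For fixed $(\tau,\eta)$, the operator $\PP$ becomes $p(\partial_x)$, where
$$
p(r)=r^3-\lambda r+i\tau=(r-i\xi_0)(r-r_+)(r-r_-),\qquad r_\pm=-\tfrac i2\xi_0\pm\mu .
$$
Since $\mu\ge1$, we have $|p(i\xi-\frac12)|\sim D$. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ near $[0,\ell]$. Given $f$, set
$$
f_1=e^{x/2}\chi f,\qquad \widetilde{v_1}=\widetilde{f_1}/p(i\xi-\tfrac12),\qquad v=\chi e^{-x/2}v_1 .
$$
Then $\PP v=f$ near $[0,\ell]$.

The kernel of $p(\partial_x)$ is spanned by $h_0=e^{i\xi_0x}$, $h_-=e^{r_-x}$ and $h_+=e^{r_+(x-\ell)}$. Consider the matrix of the map $h\mapsto(h(0),h(\ell),\mu^{-1}h'(\ell))$ in this basis. Its entries are bounded, and it is invertible by the second identity in \eqref{mult}. The modulus of its determinant is $|r_+-i\xi_0|/\mu+O(e^{-\mu\ell})$, and $|r_+-i\xi_0|\ge\mu$. By compactness of the sets $\{(\xi_0,\lambda):\mu\le C\}$, its inverse is uniformly bounded.

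Hence there are unique coefficients $a_0,a_\pm$ such that $v+\sum a_jh_j$ satisfies the three boundary conditions, and
\begin{equation}\label{coef}
|a_0|+|a_-|+|a_+|\lesssim\Gamma(\tau,\eta):=\frac1\mu\int\frac\Lambda D|\widetilde{f_1}|\,d\xi .
\end{equation}
Take a smooth function $\rho$ equal to $1$ on $\R_+$ and to $0$ on $(-\infty,-1]$. We define
$$
\LL f=v+B,\qquad B=a_0\chi h_0+a_-\rho(\mu x)h_-+a_+\rho(\mu(\ell-x))h_+ .
$$
The transform of $\chi h_0$ decays rapidly in $\theta$. The transforms of the two boundary layers are $O(\mu^{-1}(\mu/\Lambda)^j)$ for every $j$. By \eqref{weights}, all three are $O(\mu^2/D)$. By \eqref{int},
\begin{equation}\label{layer}
|\widetilde B|\lesssim\Gamma\frac{\mu^2}D,\qquad \Big\|\nu^sD^b\frac{\mu^2}D\Big\|_{L^2_\xi}\lesssim\mu^{s+2b}.
\end{equation}
For smooth $f$, integration by parts shows that $\PP\LL f=f$ weakly on $\R$. By density and the bounds below, this remains true for all the $f$ that we use; for $f\in X^{s,-b}$ this relies on \eqref{test}.

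\begin{proposition}\label{prop-lin}
We have
\begin{align}
\|\LL f\|_{X^{s,b}}+\|\LL f\|_{Z^s}&\lesssim\|f\|_{X^{s,-b}},\label{duh}\\
\|\LL(\delta_0\otimes\varphi)\|_{X^{s,b}}&\lesssim\|\varphi\|_{H^s}.\label{free}
\end{align}
\end{proposition}

\begin{proof}
We start with \eqref{duh}. The term $v$ is bounded in $X^{s,b}$ because $2b<1$. It is bounded in $Z^s$ by the Cauchy--Schwarz inequality in $\tau$ and \eqref{int}, with $-s$ in place of $s$. Let $\phi=\|\nu^sD^{-b}\widetilde{f_1}\|_{L^2_\xi}$. By \eqref{int} again,
$$
\Gamma\le\mu^{-1}\|\nu^{-s}\Lambda D^{b-1}\|_{L^2_\xi}\,\phi\lesssim\mu^{2b-2-s}\phi .
$$
Then \eqref{layer} gives $\|B\|_{X^{s,b}}\lesssim\|\mu^{4b-2}\phi\|_{L^2_{\tau,\eta}}$, and also
$$
n^s\int|\widetilde B|\,d\tau\lesssim\int K_{-s}\,\mu\phi\,d\xi_0 .
$$
Since $\|\mu\phi\|_{L^2_{\xi_0}}\sim\|\phi\|_{L^2_\tau}$, Lemma \ref{lem-int} completes the proof of \eqref{duh}.

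For \eqref{free} we have $\widetilde{f_1}=\widehat{\varphi_1}$, with $\varphi_1=e^{x/2}\chi\varphi$. The term $v$ is handled by the second bound in \eqref{int}. By \eqref{coef} and \eqref{layer},
$$
\|B\|_{X^{s,b}}\lesssim\|\mu^{1+s+2b}\Gamma\|_{L^2_{\xi_0,\eta}}\lesssim\Big\|\int K_s\,n^s|\widehat{\varphi_1}|\,d\xi\Big\|_{L^2_{\xi_0,\eta}}\lesssim\|\varphi\|_{H^s}.\qedhere
$$
\end{proof}

Let $s\le0$, so that $X^{s,b}\subset L^2$. By Lemma \ref{lem-lin}, $\LL(\delta_0\otimes\varphi)=\one_{t>0}S(t)\varphi$ on $\R\times Q$. Likewise, $\LL f$ vanishes on $(-\infty,t_0)\times Q$ when $f$ is supported in $\{t\ge t_0\}$.

\begin{proposition}\label{prop-energy}
Every finite energy solution of \eqref{ZK} on $[0,T]$ with $u_0\in L^2(Q)$ belongs to $X^{-1/4,b}_T$, for all $b<1/2$.
\end{proposition}

\begin{proof}
For fixed $(t,x)$, the inequalities of Sobolev and Gagliardo--Nirenberg give
$$
\|\cro\eta^{-1/2}u^2\|_{L^2_y}^2\lesssim\|u\|_{L^{8/3}_y}^4\lesssim\|u\|^3_{L^2_y}\|u\|_{H^1_y}.
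$$
Since $\sup_x\|u\|_{L^2_y}^2\lesssim\|u\|_{L^2(Q)}\|u_x\|_{L^2(Q)}$, this is integrable in $(t,x)$. Let $f=-\partial_x(\one_{(0,T)\times Q}\,g(u))$. It follows that
$$
\phi:=\mu^{-1/2}\|\Lambda^{-1}\widetilde{f_1}\|_{L^2_\xi}\in L^2_{\tau,\eta}.
$$
From the construction of $\LL$ we get
\begin{equation}\label{rough}
\|\cro\theta\widetilde v\|_{L^2_\xi}\lesssim\mu^{-1/2}\phi,\qquad \|\cro\theta^2\widetilde v\|_{L^2_\xi}\lesssim\mu^{1/2}\phi,\qquad \Gamma\lesssim\mu^{-1/2}\phi .
\end{equation}
In particular $z=\LL f$ belongs to $L^2$. The equation makes $u$ weakly continuous in $L^2(Q)$, so Lemma \ref{lem-lin} shows that, on $\R\times Q$,
$$
z=\one_{(0,T)}u-\one_{t>0}S(t)u_0+\one_{t>T}S(t-T)u(T).
$$
By \eqref{free}, it suffices to extend $z$ from $\R\times Q$ to an element of $X^{-1/4,b}$. By \eqref{kato}, $z\in L^2(\R;H^1_0(Q))$. From now on we fix $(\tau,\eta)$ and take norms on $(0,\ell)$. We have
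$$
\Phi:=\phi+\|z'\|_{L^2}+\cro\eta\|z\|_{L^2}\in L^2_{\tau,\eta}.
$$

Write $z=e^{i\xi_0x}V+a_-h_-+a_+h_+$, where $V=e^{-i\xi_0x}v+a_0$. By \eqref{rough},
$$
\|V'\|_{L^2}\lesssim\mu^{-1/2}\Phi,\qquad \|V''\|_{L^2}\lesssim\mu^{1/2}\Phi,\qquad \|a_\pm h_\pm'\|_{L^2}+\mu\|a_\pm h_\pm\|_{L^2}\lesssim\Phi .
$$
Hence $\cro\eta\|V\|_{L^2}\lesssim\Phi$ and $|\xi_0|\|V\|_{L^2}\le\|(e^{i\xi_0x}V)'\|_{L^2}+\|V'\|_{L^2}\lesssim\Phi$. Therefore
$$
\|V\|_{L^2}\lesssim\mu^{-1}\Phi,\qquad \|V\|_{L^\infty}\lesssim\|V\|_{L^2}^{1/2}\|V\|_{H^1}^{1/2}\lesssim\mu^{-3/4}\Phi .
$$
We have $z(0)=z(\ell)=0$ and $|h_-(\ell)|=|h_+(0)|\le e^{-\ell}$. This yields the improved bound $|a_\pm|\lesssim\mu^{-3/4}\Phi$. By the second estimate in \eqref{layer}, the two layers, extended as before, lie in $X^{-1/4,b}$.

Finally, we extend $V$ by a fixed operator bounded on $L^2$, $H^1$ and $H^2$. Separating the cases $|\theta|\le\Lambda/10$ and $|\theta|>\Lambda/10$, we find
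$$
\nu^{-1/4}D^{1/2}\lesssim\mu+\mu^{1/2}\cro\theta+\mu^{-1/2}\cro\theta^2 .
$$
Thus $e^{i\xi_0x}V$ contributes at most $C\|\Phi\|_{L^2_{\tau,\eta}}$.
\end{proof}

\section{Bilinear estimate}\label{sec-bil}

\begin{proposition}\label{prop-bil}
Let $-1/2<s\le0$. There exists $b_0=b_0(s)\in(1/4,1/2)$ such that
\begin{equation}\label{bil}
\|\partial_x(uv)\|_{X^{s,-b_0}}\lesssim\|u\|_{X^{s,b_0}}\|v\|_{X^{s,b_0}} .
\end{equation}
\end{proposition}

We use the following estimate of Herr and Kinoshita, on which their local theory rests. Let $B^{s,\beta}$ be the usual Bourgain space on $\R\times\R^3$, with weight $n^s\cro{\tau-\xi(\xi^2+|\eta|^2)}^\beta$.

\begin{lemma}[\cite{HK}]\label{lem-HK}
For every $s_0>-1/2$ there exists $\beta\in(1/2,1)$ such that
$$
\|\partial_x(uv)\|_{B^{s_0,\beta-1}}\lesssim\|u\|_{B^{s_0,\beta}}\|v\|_{B^{s_0,\beta}} .
$$
\end{lemma}

Any such $\beta$ satisfies
\begin{equation}\label{beta}
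3\beta-2\le s_0 .
\end{equation}
To see this, let $\widetilde u=\widetilde v$ be the indicator function of the set where $|(\xi-N,\eta)|\le N/10$ and $|\tau-\xi(\xi^2+|\eta|^2)|\le1$. The right-hand side is then $O(N^{2s_0+3})$. The function $\widetilde u*\widetilde u$ has integral $\sim N^6$, and it is supported in a set of measure $O(N^6)$ where $\xi\sim n\sim N$ and the modulation is $\sim N^3$. The left-hand side is thus $\gtrsim N^{s_0+3\beta+1}$.

\medskip
\noindent{\it Proof of Proposition \ref{propo-dummy}.}\par\vspace{-\baselineskip}\noindent\phantom{x}\par
\label{propo-dummy}
By duality and Lemma \ref{lem-ext}, it suffices to find $b<1/2$ such that
\begin{equation}\label{tri}
I:=\Big|\int_{\R^4}uv\,w_x\Big|\lesssim\|u\|_{\mathbb X^{s,b}}\|v\|_{\mathbb X^{s,b}}\|w\|_{\mathbb X^{-s,b}} .
\end{equation}
Any $b_0\in(b,1/2)$ will then do. We index the variables of $u,v,w$ by $1,2,3$, and we split $w$ according to whether $|\xi_3|\le C_0\mu_3$ or not, where $C_0$ is large.

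\subsection{The region $|\xi_3|\le C_0\mu_3$}

Here $\nu_3\sim n_3$, while $n_i^s\le\nu_i^s$ for $i=1,2$. We may thus replace $\nu$ by $n$ in the three norms. Localize dyadically to $n_i\sim N_i$ and $D_i\sim L_i\gtrsim N_i^2$. Let $K$ and $N$ be the smallest and the largest of the $N_i$, let $L=\max L_i$, and set
$$
\mathcal M=\Big(\frac{N_1N_2}{N_3}\Big)^s(L_1L_2L_3)^{1/2}\|u\|_{L^2}\|v\|_{L^2}\|w\|_{L^2}.
$$
We claim that $I\lesssim L^{-\delta}\mathcal M$ for some $\delta>0$. As all six dyadic parameters are $O(L)$, this gives \eqref{tri} in this region for $b\ge\frac12-\frac\delta4$.

Two of the $N_i$ are comparable to $N$. Hence $N_1N_2/N_3\sim KN^2/N_3^2\gtrsim K$ and, thanks to the dissipative part of $D$, two of the $L_i$ are $\gtrsim N^2$. The Cauchy--Schwarz inequality in $\tau$ and Young's inequality in $(\xi,\eta)$ give
$$
I\lesssim N_3K^{3/2}(\min L_i)^{1/2}\|u\|_{L^2}\|v\|_{L^2}\|w\|_{L^2}.
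$$
Since $(\min L_i)^{1/2}\lesssim(L_1L_2L_3)^{1/2}N^{-1}L^{-1/2}$ and $(N_1N_2/N_3)^{-s}\lesssim K^{1/2}N/N_3$, we get $I\lesssim K^2L^{-1/2}\mathcal M$. This proves the claim when $K\le L^{1/8}$.

When $K>L^{1/8}$, we apply Lemma \ref{lem-HK} with $-1/2<s_0<s$. Since $\cro{\tau-\xi(\xi^2+|\eta|^2)}\lesssim D$, it yields
$$
I\lesssim L^{2\beta-1}K^{s_0-s}\mathcal M\le L^{2\beta-1-(s-s_0)/8}\mathcal M .
$$
By \eqref{beta}, $2\beta-1\le\frac23(s_0+\frac12)$. The exponent is therefore negative for $s_0$ close to $-1/2$.

\subsection{The region $|\xi_3|>C_0\mu_3$}

This is the region where the norm of $w$ was weakened. Normalize the three norms in \eqref{tri} to $1$, and localize $w$ to $\mu_3\sim M$ and $|\xi_3|\sim N\gg M$. Then $\nu_3\sim M$ and $D_3\sim N^3$, so that
$$
\|w_x\|_{L^2}\lesssim M^sN^{1-3b}.
$$

The function $\xi_0$ is odd in $\tau$ and even in $\eta$. From its definition,
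$$
|\nabla_\eta\xi_0|=\frac{2|\xi_0||\eta|}{3\xi_0^2+\lambda}\le1,\qquad |\xi_0(\tau,\eta)-\xi_0(\tau',\eta)|^3\le4|\tau-\tau'| .
$$
The three frequencies add up to zero, so $|\xi_0(\tau_1,\eta_1)+\xi_0(\tau_2,\eta_2)|\lesssim M$. Consequently
$$
|\theta_1+\theta_2|\ge|\xi_3|-CM\gtrsim N .
$$
By symmetry we may restrict $v$ to $|\theta_2|\gtrsim N$. On this set $\nu^sD^b\gtrsim\Lambda^{s+2b}\cro\theta^b\gtrsim N^{s+3b}$, whence $\|v\|_{L^2}\lesssim N^{-s-3b}$.

Let $U(\tau,\eta)=\int|\widetilde u|\,d\xi$ and $\alpha=s+3b-\frac12$, which lies in $(0,1)$ for $b$ close to $1/2$. Since
$$
\int\nu^{-2s}D^{-2b}d\xi\lesssim\mu^{-2s}\int\Lambda^{-4b}\cro\theta^{-2b}d\xi\lesssim\mu^{-2\alpha},
$$
we have $\|\mu^\alpha U\|_{L^2}\lesssim1$. The set $\{(\tau,\eta):\mu\lesssim M\}$ has measure $O(M^5)$. Therefore
$$
\|\one_{\mu\le M}U\|_{L^1}+M^{5/2}\|\one_{\mu>M}U\|_{L^2}\lesssim M^{5/2-\alpha}.
$$
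We use the Cauchy--Schwarz inequality in $\xi$, and then Young's inequality in $(\tau,\eta)$. In the latter, the $L^1$ norm is put on $U$ when $\mu_1\le M$, and on the factor coming from $w$ otherwise. This gives
$$
I\lesssim M^{5/2-\alpha}\|v\|_{L^2}\|w_x\|_{L^2}\lesssim M^{3-3b}N^{1-s-6b}.
$$
The sum over $M\le N$ converges as soon as $b>(4-s)/9$. This number is less than $1/2$ because $s>-1/2$, and \eqref{bil} follows.\hfill$\square$

\section{Well-posedness and ill-posedness}\label{sec-wp}

Let $-1/2<s\le0$ and $b_0(s)<b<1/2$. Since $|\xi|\le D^{1/2}$, we have $\|u_x\|_{X^{s,-b}}\lesssim\|u\|_{X^{s,b_0}}$. Combining Propositions \ref{prop-lin} and \ref{prop-bil} with Lemma \ref{lem-time}, we get for $|J|\le1$
\begin{equation}\label{main}
\|\LL\partial_x(\one_Jv)\|_{X^{s,b}\cap Z^s}+\frac{\|\LL\partial_x(\one_Juv)\|_{X^{s,b}\cap Z^s}}{1+\|u\|_{X^{s,b}}}\lesssim|J|^\gamma\|v\|_{X^{s,b}} .
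\end{equation}

\subsection{Local existence and uniqueness}

By \eqref{free} and \eqref{main}, the map
$$
u\mapsto\LL(\delta_0\otimes u_0)-\LL\partial_xg(\one_{(0,T)}u)
$$
is a contraction on a ball of $X^{s,b}$, for some $T>0$ depending only on $\|u_0\|_{H^s}$. Its fixed point solves \eqref{ZK} on $[0,T]$ and is analytic in $u_0$. It belongs to $C([0,T];H^s)$, by Lemma \ref{lem-lin} for the first term and by the $Z^s$ bound for the second.

Let $u,u'\in X^{s,b}$ restrict to two solutions with the same datum, and suppose that they agree up to time $t_0\ge0$. Let $J=(t_0,t_0+h)$, and let $z$ be any extension of $(u-u')|_{J\times Q}$. By Lemma \ref{lem-lin},
$$
u-u'=-\LL\partial_x\big[\one_J\big(c+1+\tfrac12(u+u')\big)z\big]\quad\text{on }J\times Q .
$$
Apply \eqref{main} and take the infimum over $z$. We find $u=u'$ on $J\times Q$, for some $h>0$ independent of $t_0$. Uniqueness in $X^{s,b}_T$ follows. Taking $s=-1/4$ and using Proposition \ref{prop-energy}, we conclude that finite energy solutions are unique.

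\subsection{Global existence}

For completeness we recall the construction of finite energy solutions when $u_0\in L^2$ (see \cite{ST,STW}). Let $\Pi_m$ be the projector on $|\eta|\le m$, and consider $\PP u=-\Pi_m\partial_xg(u)$ with datum $\Pi_mu_0$. On the range of $\Pi_m$ we have $\|u\|_{L^\infty}^2\le C_m\|u\|_{L^2}\|u_x\|_{L^2}$. By \eqref{kato}, this problem is thus locally solvable by contraction in $C_tL^2\cap L^2_tH^1_0$. The identities \eqref{mult} give $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$ and
$$
\frac d{dt}\int_Qxu^2+\int_Q(3u_x^2+|\nabla_yu|^2)=\int_Q\Big(cu^2+\frac23u^3\Big).
$$
Since $\|u\|_{L^3}^3\lesssim\|u\|_{L^2}^{3/2}\|\nabla u\|_{L^2}^{3/2}$, the approximations are global and bounded in the energy class. Aubin--Lions compactness then gives a global finite energy solution with $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$.

By uniqueness in $X^{-1/4,b}$, this solution coincides with the local solution at $s=0$ issued from any $u(t_0)$. The lifespan of the latter does not depend on $t_0$. Gluing by Lemma \ref{lem-time}, we obtain $u\in C(\R_+;L^2)\cap X^{0,b}_T$ for all $T>0$ and $b<1/2$.

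Now let $u_0\in H^s$ with $s<0$. The local solution lies in $L^2((0,T)\times Q)$, so $u(t_0)\in L^2$ for arbitrarily small $t_0>0$. As $X^{0,b}\subset X^{s,b}$, the finite energy solution issued from $u(t_0)$ continues $u$ for all times. On any $[0,T]$, the solution map is locally a finite composition of local solution maps, so it is analytic. This proves Theorem \ref{well} and the first part of Theorem \ref{unique}.

\subsection{Regularity}

Let $u_0\in H^3(Q)$ satisfy the boundary conditions. Then $\one_{t>0}u_0$ solves the linear problem with datum $u_0$ and a source in $L^2_{loc}(\R;L^2(Q))$. Hence $u_0\in X^{0,b}_1$ by Proposition \ref{prop-lin}. The difference $z=u-u_0$ has zero datum and solves
$$
\PP z=-F-\partial_x(g(u)-g(u_0)),\qquad F=\partial_x(\Delta-1)u_0+\partial_xg(u_0)\in L^2(Q).
$$
Write $\one_{(0,h)}F=\int_0^h\delta_{t'}\otimes F\,dt'$. By \eqref{free}, $F$ contributes $O(h)$ in $X^{0,b}_h$, and also in $L^\infty(0,h;L^2)$. Then \eqref{main} gives $\|z\|_{X^{0,b}_h}\lesssim h$ and $\|u(h)-u_0\|_{L^2}\lesssim h$ for small $h$. The solution map is Lipschitz near $u_0$, so $\|u(t+h)-u(t)\|_{L^2}\le C_Th$ on $[0,T]$. Thus $u_t\in L^\infty(0,T;L^2)$.

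For almost every $t$, the function $u(t)\in H^1_0(Q)$ solves $u_{xxx}-\lambda u_x=f$ with the three boundary conditions, where $f=-u_t-(c+1)u_x-uu_x$. The construction of Section \ref{sec-lin} at $\tau=0$ gives $\mu=\cro\eta$, $\|\Lambda^2\widetilde v\|_{L^2_\xi}\lesssim\|f\|_{L^2_x}$ and $\Gamma\lesssim\mu^{-2}\|f\|_{L^2_x}$. Therefore, for each $\eta$,
\begin{equation}\label{ell}
\|u_{xx}\|_{L^2_x}+\cro\eta\|u_x\|_{L^2_x}+\cro\eta^2\|u\|_{L^2_x}\lesssim\|f\|_{L^2_x}.
\end{equation}
Since $H^1_0(Q)\subset L^\infty_xL^4_y$, we have $uu_x\in L^2_xL^{4/3}_y$, and so $\cro\eta^{-1/2}f\in L^2$. By \eqref{ell}, $\cro\eta^{1/2}u_x\in L^2$, so $u_x\in L^2_xL^4_y$ and $f\in L^2$. A second use of \eqref{ell} bounds $\|u\|_{H^2}$ in terms of $\|u_t\|_{L^2}$ and $\|u\|_{H^1}$. Finally, \eqref{mult} gives
$$
\|\nabla u\|_{L^2}^2\lesssim\|u_t\|_{L^2}\|u\|_{L^2}+\|u\|_{L^2}^2+\|u\|_{L^2}^{3/2}\|\nabla u\|_{L^2}^{3/2},
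$$
so $\|u(t)\|_{H^1}$ is bounded on $[0,T]$. The proof of Theorem \ref{unique} is complete.

\subsection{Proof of Theorem \ref{ill}}

Here $H^s(Q)$ is the space of restrictions of $H^s(\R^3)$. For $\varphi\in C_c^\infty(Q)$, the solution with datum $\varepsilon\varphi$ is $\varepsilon u_1+\varepsilon^2u_2+O(\varepsilon^3)$. A $C^2$ extension would imply
\begin{equation}\label{C2}
\sup_{t\le T}\|u_2(t)\|_{H^s}\lesssim\|\varphi\|_{H^s}^2 .
\end{equation}

Take a nonzero $\varphi_0\in\Delta^jC_c^\infty(\R^3)$ with $j>|s|$. Let $v_1,v_2$ be the first two Picard iterates for the equation on $\R^3$ with $c=0$ and datum $\varphi_0$. They are smooth in time with values in the Schwartz class. Since $\partial_tv_2(0)=-\varphi_0\partial_x\varphi_0\ne0$, there are $t_0>0$ and $\psi\in C_c^\infty(\R^3)$ with $\int v_2(t_0)\psi\ne0$.

Fix $(x_*,y_*)\in Q$ and $\chi_*\in C_c^\infty(Q)$ equal to $1$ near this point. For large $N$, set
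$$
v_i^N=N^2v_i\big(N^3t,N(x-x_*-ct),N(y-y_*)\big),\qquad \varphi=v_1^N(0),\qquad T_N=t_0N^{-3}.
$$
Then $\varphi\in C_c^\infty(Q)$, $\|\varphi\|_{H^s}\lesssim N^{s+1/2}$ and $\|\varphi\|_{L^2}\lesssim N^{1/2}$. On $[0,T_N]$, the functions $\chi_*v_i^N$ satisfy the same initial-boundary value problems as the $u_i$, up to errors that are $O(N^{-\infty})$ in $L^2$. We apply Proposition \ref{prop-lin} and \eqref{main} with $s=0$, first for $i=1$ and then for $i=2$. This gives
$$
u_i-\chi_*v_i^N=O(N^{-\infty})\quad\text{in }X^{0,b}_{T_N}\cap C([0,T_N];L^2).
$$
Now test $u_2(T_N)$ against $\psi(N(x-x_*-cT_N),N(y-y_*))$, whose $H^{-s}$ norm is $O(N^{-s-3/2})$. The pairing has size $N^{-1}$, so $\|u_2(T_N)\|_{H^s}\gtrsim N^{s+1/2}$. As $s+\frac12<0$, this contradicts \eqref{C2} when $N\to\infty$.\hfill$\square$

\end{document}
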